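\documentclass[10pt]{article}

\usepackage{amssymb, amsthm, mathtools}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\un}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\av}[1]{\|#1\|_{\mathrm{av}}}
\newcommand{\hm}[1]{\|#1\|_{-1}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

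\begin{document}
\title{Gaussian statistics for eigenvectors of non-Hermitian band pencils of fixed bandwidth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the eigenvalue problem $Ar=\lambda Br$ for two independent Gaussian band matrices with $n\times n$ blocks on the torus $(\Z/L\Z)^d$. For $d\ge8$ and $n$ larger than a constant, we prove that a typical left or right eigenvector has nearly the same amplitude at any two sites and that its entries are Gaussian, up to an error $O(n^{-1/4})$ which is uniform in $L$. For $d\ge5$ and $n\gg\log\log L$, all eigenvectors are flat simultaneously. The proofs rest on an exact identity in law between eigenvector amplitudes and the dual solution of a random assignment problem.
\end{abstract}

\tableofcontents

\section{Introduction}
Eigenvectors of disordered systems in the metallic phase are expected to look like Gaussian vectors. For Wigner matrices this is a theorem \cite{KY,BY}. For non-Hermitian matrices with i.i.d.\ entries it was proved by Dubova, Yang, Yau and Yin \cite{DYYY} and by Osman \cite{Osm}. These models are mean-field. The question behind them is whether Gaussian statistics survive on a lattice when the range $W$ of the hopping stays fixed and the side length $L$ tends to infinity.

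For Hermitian band matrices, delocalization and quantum unique ergodicity (QUE) are known for $W\ge L^{1/2+\epsilon}$ in dimension one \cite{YY} and for $W\ge L^\epsilon$ in higher dimensions \cite{DYYY2,DYYY3}. See \cite{LY} for exponential lower bounds on the localization length in $d=2$. At fixed disorder, a delocalized phase was established for the $H^{2|2}$ sigma model in \cite{DSZ}, and a proof of absolutely continuous spectrum for the Anderson model in $d\ge3$ was announced in \cite{OAI}. For non-Hermitian band matrices in $d=1$, characteristic polynomials were studied in \cite{SS}, and Han \cite{Han} proved localization and QUE on the two sides of the threshold $W\asymp\sqrt L$. We know of no published result on the law of the eigenvectors of a non-Hermitian band model in $d\ge2$.

The three-step strategy of \cite{MO,DYYY} starts from a local law, and the available local laws need the bandwidth to grow with the volume. There is also an obstacle specific to the non-Hermitian problem. Conjugation by a positive diagonal matrix preserves the eigenvalues and the products of left and right amplitudes, but it changes each eigenvector arbitrarily. So estimates which are invariant under such conjugations say nothing about the shape of a single eigenvector. In physics this is the extra field found by Gade \cite{Gade}.

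In this paper we control the amplitudes of single eigenvectors for Gaussian pencils $A-\lambda B$. These are the band versions of the spherical ensemble \cite{EKS,Kri}. The argument has three parts.
\begin{enumerate}
\item The logarithms of the amplitudes have exactly the law of the dual solution of a random assignment problem with Gumbel weights.
\item A Ward identity and Thomson's principle bound the expected cost of changing the constraints of this problem by a Coulomb energy, uniformly in $L$.
\item Linear programming duality and concentration of the optimal value turn this bound into flatness of the dual solution.
\end{enumerate}

Now we define the model. Let $\Lambda=(\Z/L\Z)^d$ with $L\ge3$, and let $N=n|\Lambda|$. A \emph{profile} is a nonnegative translation invariant matrix $S=(S_{xy})_{x,y\in\Lambda}$. A \emph{Gaussian band matrix} with profile $S$ is an $N\times N$ matrix with independent centered circular complex Gaussian entries, such that the entries of the $n\times n$ block $(x,y)$ have variance $S_{xy}$. We call $S$ \emph{$K$-regular} if
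\begin{equation}\label{eq:regular}
0<S_{xy}\le KS_{xy'}\qquad\text{whenever $y$ and $y'$ are neighbors}.
\end{equation}
The exponentially decaying profiles $S=(1-\Delta)^{-1}$ and $S_{xy}=e^{-|x-y|}$ are examples. Their bandwidth is $W\asymp n^{1/d}$.

An eigenvalue of the pencil $(A,B)$ is a zero $\lambda$ of $\det(A-\lambda B)$. Its right and left eigenvectors satisfy $(A-\lambda B)r=0$ and $l^\ast(A-\lambda B)=0$. Write $v_x\in\C^n$ for the part of a vector $v$ at the site $x$. We normalize eigenvectors by the geometric mean,
\begin{equation}\label{eq:norm}
\prod_{x\in\Lambda}\frac{\|r_x\|^2}{n}=\prod_{x\in\Lambda}\frac{\|l_x\|^2}{n}=1,
\end{equation}
and give them independent uniform phases.

\begin{theorem}\label{thm:main}
Let $d\ge8$ and $K\ge1$. There is $C=C(d,K)$ such that the following holds for all $n\ge C$ and all $L$. Let $A,B$ be independent Gaussian band matrices with the same $K$-regular profile. Let $r,l$ be the eigenvectors of an eigenvalue chosen uniformly among the $N$ eigenvalues, and let $v\in\{r,l\}$.
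\begin{enumerate}
\item[(i)] For every $x\in\Lambda$ we have $\E\left|\log(\|v_x\|^2/n)\right|\le Cn^{-1/4}$.
\item[(ii)] For any distinct indices $i_1,\dots,i_m\le N$ and any $1$-Lipschitz $F:\C^{2m}\to[-1,1]$,
\[
\left|\E F(r_{i_1},\dots,r_{i_m},l_{i_1},\dots,l_{i_m})-\E F(\zeta_1,\dots,\zeta_{2m})\right|\le Cmn^{-1/4},
\]
where the $\zeta_j$ are independent standard complex Gaussians.
\item[(iii)] For any $1$-Lipschitz $\phi:\R^d/\Z^d\to[-1,1]$,
\[
\E\Big|\frac1{|\Lambda|}\sum_{x\in\Lambda}\phi(x/L)\log\frac{\|v_x\|^2}{n}\Big|\le Cn^2L^{-1/17}.
\]
\end{enumerate}
\end{theorem}

Part (ii) is the lattice counterpart of the main result of \cite{DYYY}, for the left and right eigenvectors of one eigenvalue. The indices may be arbitrarily far apart. Part (iii) is a logarithmic form of QUE, whose error vanishes as $L\to\infty$ at fixed $n$. The second theorem treats all eigenvectors at once, in lower dimension and for more general $B$, at the price of a factor $\log\log L$.

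\begin{theorem}\label{thm:all}
Let $d\ge5$ and $K,D\ge1$. There is $C=C(d,K,D)$ such that the following holds for all $n\ge C$ and all $L$. Let $A,B$ be independent Gaussian band matrices with profiles $S,S'$, where $S$ is $K$-regular, $S'\le KS$ entrywise and $S'_{00}>0$. With probability at least $1-N^{-D}$, every left or right eigenvector $v$ with eigenvalue $|\lambda|\le K$ satisfies
\[
\frac1{|\Lambda|}\sum_{x\in\Lambda}\Big|\log\frac{\|v_x\|^2}{n}\Big|\le C\Big(\frac{\log n}{n^{1/4}}+\frac{\log\log L}{n}\Big).
\]
\end{theorem}

If $S'=S$, exchanging $A$ and $B$ extends Theorem \ref{thm:all} to all $N$ eigenvalues. If $B$ is block diagonal, the theorem describes the right eigenvectors of the non-Hermitian operator $B^{-1}A$, which has short range hopping for the profiles above. The bounds of both theorems on the average of $|\log(\|v_x\|^2/n)|$ also hold for a column $v$ of $A^{-1}$, normalized by \eqref{eq:norm}; see Corollary \ref{cor:flat}.

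These results fall short of the expected picture in three ways. We do not exclude that a sparse set of sites carries much of the $\ell^2$ mass, which is why we normalize by \eqref{eq:norm}. We do not treat $B=I$, because the first part of the argument needs $A-zB$ to be centered. Finally, we expect Theorem \ref{thm:main} to hold for all $d\ge3$.

Several ingredients have precedents. Kac--Rice formulas for eigenvectors were developed in \cite{Fyo}, and \cite{Han} uses them, together with an expansion over allocations of rows, in $d=1$. Strongly disordered chiral hopping models were related to optimal dimer coverings in \cite{MDH}. The matrix-tree theorem is used for the dual variables of a mean-field assignment problem in \cite{Mor}. The combination of a Ward identity with an effective resistance bound comes from \cite{DSZ}; here a moment inequality replaces the induction on scales used there. Our use of the Dirichlet form of a non-reversible chain is as in \cite{GL}.

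Section \ref{sec:assign} states the results on the assignment problem, and Section \ref{sec:change} proves the identity in law. Sections \ref{sec:first} and \ref{sec:second} prove flatness, using the concentration bounds of Section \ref{sec:conc}. Section \ref{sec:proofs} returns to eigenvectors. The response estimate, which is the second part of the argument, is proved in Section \ref{sec:response}.

\subsection{Notation}
Constants $C$ depend only on $d$, $K$, $D$, and we always assume $d\ge5$ and $n\ge C$. For $V\in\R^\Lambda$ we write $\bar V$ for its mean and $\av{V}=|\Lambda|^{-1}\sum_u|V_u|$. We write $\nabla_eV$ for its increment along an edge $e$, and $|m|=\sum_um_u$ for $m\ge0$. The constant vector with entries $n$ is $\bn$. The uniform distribution on $Y\subset\Lambda$ is $\un_Y$, and $\un=\un_\Lambda$. The derivative of $F$ in the direction $V$ is $DF[V]$.

A vector $\nu$ is \emph{neutral} if $\sum_u\nu_u=0$. Then $\hm{\nu}=\sup_V\langle\nu,V\rangle/\|\nabla V\|_2$ is the smallest $\ell^2$ norm of a flow with divergence $\nu$. Since $d\ge3$, we have $\hm{\delta_u-\delta_v}\le C$ uniformly in $L$. So the empirical distribution $\alpha$ of $j$ draws, with or without replacement, from a population of sites with distribution $\beta$ satisfies
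\begin{equation}\label{eq:sample}
\E\hm{\alpha-\beta}^2\le C/j.
\end{equation}

\section{The assignment problem}\label{sec:assign}
Let $(s_i)_{i\in\cI}$ be a finite family of vectors in $(0,\infty)^\Lambda$, which we call \emph{rows}. Put $\omega_{iu}=\log s_{iu}+g_{iu}$, where the $g_{iu}$ are independent and $\pp(g_{iu}\le y)=\exp(-e^{-y})$. For $\sigma:\cI\to\Lambda$ let $[\sigma]$ be the vector of counts $|\sigma^{-1}(u)|$. For integer vectors $m\ge0$ with $|m|=|\cI|$ and for $t\in\R^\Lambda$, define
\[
M(m)=\max_{[\sigma]=m}\sum_{i}\omega_{i\sigma(i)},\qquad\Phi(t)=\sum_i\max_u(\omega_{iu}+t_u).
\]
Clearly $M(m)\le\Phi(t)-\langle m,t\rangle$. We call $t$ a \emph{potential} for $m$ if equality holds. In that case
\begin{equation}\label{eq:duality}
\langle b,t\rangle\le M(m)-M(m+b)
\end{equation}
for all neutral integer $b\ge-m$. For an integer vector $c\ge1$ with $|c|=|\cI|+1$, define $t^c\in\R^\Lambda$ by
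\[
t^c_u=M(c-\delta_u).
\]

\begin{theorem}\label{thm:identity}
Let $Z$ be a matrix with rows indexed by $\cI$ and with $c_u$ columns for each $u\in\Lambda$. Suppose its entries are independent centered circular complex Gaussians, with variance $s_{iu}$ in row $i$ and in the columns of $u$. Let $v$ span $\ker Z$. Then, modulo constants, $(\log\|v_u\|^2)_{u\in\Lambda}$ has the same law as $t^c$. Almost surely, $t^c$ is a potential for $c-\delta_o$ for every $o\in\Lambda$.
\end{theorem}

Fix a $K$-regular profile $S$. The \emph{local rows} are $n$ copies of $(S_{xu})_{u}$ for each $x\in\Lambda$. Unless we say otherwise, $\cI$ is this family. Let
\[
\bt=t^{\bn+\delta_o},\qquad o\text{ uniform on $\Lambda$ and independent of $\omega$}.
\]
This is a potential for $\bn$, and it will describe the eigenvectors.

We study $\bt$ scale by scale. Let $a_\ast=\lceil\log_2L\rceil$. For $0\le a\le a_\ast$, cut each coordinate at the points $\lfloor jL2^{a-a_\ast}\rfloor$, $j\in\Z$. This gives nested partitions of $\Lambda$ into at most $2^d|\Lambda|2^{-ad}$ rectangles with sides at most $2^a$, which we call \emph{$a$-boxes}. Let $V^{[a]}$ be the function obtained by averaging $V$ over each $a$-box. Then $V^{[0]}=V$ and $V^{[a_\ast]}=\bar V$. The Poincar\'e inequality gives
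\begin{equation}\label{eq:poincare}
\|V-V^{[a]}\|_p\le C2^a\|\nabla V\|_p,\qquad p=1,2.
\end{equation}

\begin{prop}\label{prop:first}
Let $d\ge5$ and $0\le a<a'\le a_\ast$ with $a'\le\frac98(a+1)$. Put $\ell=2^a$. For all $s\ge0$,
\[
\pp\Big(\av{\bt^{[a]}-\bt^{[a']}}>\frac Cn+C(1+s)n^{-1/4}\ell^{-1/8}\Big)\le\exp(-s|\Lambda|\ell^{-d}).
\]
\end{prop}

The term $C/n$ does not decay with $\ell$, and it produces the factor $\log\log L$ in Theorem \ref{thm:all}. The next result removes it.

\begin{prop}\label{prop:second}
Let $d\ge8$ and $0\le a<a_\ast$. Then $\E\av{\bt^{[a]}-\bt^{[a+1]}}\le Cn^22^{-a/16}$.
\end{prop}

\begin{corollary}\label{cor:flat}
Modulo constants, $\bt$ has the law of $(\log\|v_u\|^2)_u$, where $v$ spans the kernel of a Gaussian band matrix with profile $S$ from which a uniformly chosen row is deleted. For $d\ge5$, with probability at least $1-N^{-D}$,
\begin{equation}\label{eq:flatwhp}
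\av{\bt-\bar\bt}\le C\big(n^{-1/4}\log n+n^{-1}\log\log L\big).
\end{equation}
For $d\ge8$,
\begin{equation}\label{eq:flatmean}
\E\av{\bt-\bar\bt}\le Cn^{-1/4},\qquad\E\av{\bt^{[a]}-\bar\bt}\le Cn^22^{-a/16}.
\end{equation}
\end{corollary}
\begin{proof}
The first claim is shown after \eqref{eq:delete} below. Given $a_0\le a_\ast$, put $a_{j+1}=\lfloor8a_j/9\rfloor$. This sequence reaches $0$ after $O(\log(2+a_0))$ steps, and Proposition \ref{prop:first} applies to each pair $(a,a')=(a_{j+1},a_j)$.

Take $a_0=a_\ast$. Then $|\Lambda|\ell^{-d}\ge L^{d/9}/C$ in every step. Choose $s=C\log n$ and sum over $j$ to get \eqref{eq:flatwhp}.

The second bound in \eqref{eq:flatmean} follows by summing Proposition \ref{prop:second}. For the first, take $a_0=\min(a_\ast,\lceil48\log_2n\rceil)$. Then $\E\av{\bt^{[a_0]}-\bar\bt}\le C/n$. Integrating the tail in Proposition \ref{prop:first} gives $\E\av{\bt-\bt^{[a_0]}}\le Cn^{-1/4}+Cn^{-1}\log(2+a_0)\le Cn^{-1/4}$.
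\end{proof}

\section{Change of variables}\label{sec:change}
In this section the family of rows is arbitrary. We regard $t$ as an element of $\R^\Lambda/\R$, with the measure $\dd t=\prod_{u\ne o}\dd t_u$ on $\{t_o=0\}$. This measure does not depend on $o$. For $\sigma:\cI\to\Lambda$ define
\[
p_{iu}=\frac{s_{iu}e^{t_u}}{\sum_vs_{iv}e^{t_v}},\qquad w_{uv}=\sum_{i\in\sigma^{-1}(u)}p_{iv},\qquad(\cL V)_u=\sum_vw_{uv}(V_u-V_v).
\]
Let $\cL^{(u)}$ be $\cL$ with row and column $u$ removed, and put
\[
\varpi^\sigma_u(t)=\Big(\prod_{i}p_{i\sigma(i)}\Big)\det\cL^{(u)}.
\]
By the matrix-tree theorem, $\det\cL^{(o)}$ is the sum of $\prod_{u\ne o}w_{uu^+}$ over all spanning trees $\{u\to u^+\}$ of the complete graph on $\Lambda$ which are directed towards $o$.

\begin{lemma}\label{lem:density}
In the setting of Theorem \ref{thm:identity}, for every $o$, the vector $(\log\|v_u\|^2)_u$ has the density
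\begin{equation}\label{eq:density}
\sum_{[\sigma]=c-\delta_o}\varpi_o^\sigma(t).
\end{equation}
\end{lemma}
\begin{proof}
Almost surely $Z$ has full rank. Apply the Kac--Rice formula \cite[Chapter 6]{AW} to $v\mapsto Zv$ in an affine chart. It shows that the line $\ker Z$ has the density
\[
f_v(0)\,\E\big[\det(ZZ^\ast)\,\big|\,Zv=0\big]\,\|v\|^{-2},
\]
where $f_v$ is the density of $Zv$. The reference measure is the quotient of Lebesgue measure on $\C^{|c|}$ by the measure $\dd^2\zeta/|\zeta|^2$ on the scalings $v\mapsto\zeta v$.

Put $R_u=\|v_u\|^2=e^{t_u}$ and $Q_i=\sum_us_{iu}R_u$. Then $f_v(0)=\prod_i(\pi Q_i)^{-1}$, and the image of the reference measure is
\[
\pi^{|c|-1}\prod_u\frac{R_u^{c_u}}{(c_u-1)!}\,\dd t.
\]
By unitary invariance we may take $v_u=\sqrt{R_u}\,\mathbf e_1$. Given $Zv=0$, we then have $\det(ZZ^\ast)/\|v\|^2=|\det Z'|^2/R_o$, where $Z'$ is $Z$ without the first column of $o$. Multiply the entries of $Z'$ in row $i$ and in the columns of $u$ by $\sqrt{R_u/Q_i}$, and call the result $\tilde Z$. The density of $t$ is
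\[
\E|\det\tilde Z|^2\Big/\prod_u(c_u-1)!.
\]
The rows of $\tilde Z$ are independent, and the covariance matrix $\Sigma_i$ of row $i$ is block diagonal. On the first columns of the sites it equals $p_{iu}(\delta_{uv}-p_{iv})$. On the other columns of $u$ it is $p_{iu}$ times the identity.

Expand one of the two determinants in $|\det\tilde Z|^2$ and use independence. This gives
\[
\E|\det\tilde Z|^2=\sum_\rho\det\big[\Sigma_{\rho(y)}(y,y')\big]_{y,y'},
\]
where $\rho$ runs over the bijections from columns to rows. Each $\rho$ determines a map $\sigma$ with $[\sigma]=c-\delta_o$, and for each $u\ne o$ the row $i_u\in\sigma^{-1}(u)$ which is matched to the first column of $u$. Its contribution is
\[
\Big(\prod_ip_{i\sigma(i)}\Big)\det[\delta_{uv}-p_{i_uv}]_{u,v\ne o}.
\]
There are $\prod_u(c_u-1)!$ bijections with given $\sigma$ and $(i_u)$. By multilinearity, the sum of the last determinant over $(i_u)$ is $\det\cL^{(o)}$.
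\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:identity}]
Fix $o$. A \emph{certificate} consists of $t\in\R^\Lambda/\R$, a map $\sigma$ with $[\sigma]=c-\delta_o$, a spanning tree $\{u\to u^+\}$ directed towards $o$, and rows $i_u\in\sigma^{-1}(u)$ for $u\ne o$. We require that $\sigma(i)$ maximizes $v\mapsto\omega_{iv}+t_v$ for every $i$, and that $u^+$ is a second maximizer for $i=i_u$.

Given a certificate and a site $u$, move the row $i_x$ from $x$ to $x^+$ for every $x\ne o$ on the path from $u$ to $o$. The resulting map $\sigma^u$ has counts $c-\delta_u$ and still sends every row to a maximizer. Hence $\sigma^u$ is optimal and
\[
M(c-\delta_u)=\Phi(t)-\langle c,t\rangle+t_u.
\]
So $t=t^c$ modulo constants, and $t$ is a potential for every $c-\delta_u$. Almost surely all optimizers are unique, and the maps $\sigma^u$ determine the certificate. Thus there is at most one certificate.

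For fixed $t$, the maximizer for row $i$ is $u$ with probability $p_{iu}$. The density of a tie between $u$ and $v$ at the maximum is
\[
\int_\R s_{iu}e^{t_u}s_{iv}e^{t_v}e^{-2y}\exp\Big(-e^{-y}\sum_xs_{ix}e^{t_x}\Big)\dd y=p_{iu}p_{iv}.
\]
The tie equations along a tree determine $t$ with Jacobian $\pm1$. So the expected number of certificates with $t$ in $\dd t$ is the sum of $\prod_ip_{i\sigma(i)}\prod_{u\ne o}p_{i_uu^+}\,\dd t$ over $\sigma$, the tree and $(i_u)$. By the matrix-tree theorem this is \eqref{eq:density}, which has total mass one by Lemma \ref{lem:density}. Hence a certificate exists almost surely, and $t^c$ has the density \eqref{eq:density}.
\end{proof}

Suppose now that $|c|=|\cI|$, and let $i\in\cI$. Apply \eqref{eq:density} to $\cI\setminus\{i\}$, multiply by $p_{io}$ and sum over $o$. Since $\cL^{(o)}$ does not involve the rows assigned to $o$, we get
\begin{equation}\label{eq:delete}
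\text{the density of $t^c$ for the family $\cI\setminus\{i\}$ is}\quad\sum_{[\sigma]=c}\varpi^\sigma_{\sigma(i)}.
\end{equation}
For the local rows and $c=\bn$, the average of \eqref{eq:delete} over $i$ is $|\Lambda|^{-1}\sum_o\sum_{[\sigma]=\bn}\varpi_o^\sigma$. This is the density of $\bt$, which proves the first claim of Corollary \ref{cor:flat}.

The site $o$ in $\varpi_o^\sigma$ is the position of the one column in excess. The next lemma bounds the effect of moving it. It holds for each $\sigma$ separately, and we prove it in Section \ref{sec:response}. Define
\[
\cE(V)=\frac12\sum_{u,v}\varpi^\sigma_uw_{uv}(V_u-V_v)^2.
\]

\begin{lemma}[Response estimate]\label{lem:response}
Suppose that $s_{iu}\le Ks_{iv}$ for all $i$ and all neighbors $u,v$. Fix $\sigma$ with $[\sigma]\ge n/2$. Then $\fm_\sigma=\int\varpi_u^\sigma\dd t$ does not depend on $u$. Let $F$ be a Lipschitz function on $\R^\Lambda/\R$. Suppose there are numbers $\eta_u\ge0$, independent of $t$, such that
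\begin{equation}\label{eq:eta}
|DF[V]|^2\le\cE(V)\sum_u\eta_u/\varpi^\sigma_u\qquad\text{for almost all $t$ and all $V$}.
\end{equation}
Then for every neutral $\nu$,
\begin{equation}\label{eq:response}
\Big|\sum_u\nu_u\int\varpi_u^\sigma F\,\dd t\Big|\le C\hm{\nu}\Big(\frac1n\sum_u\eta_u\Big)^{1/2}\fm_\sigma.
\end{equation}
For any numbers $J_e\ge0$, the quantity $(\sum_eJ_e|\nabla_eV|)^2$ is bounded by the right side of \eqref{eq:eta} for some $\eta$ with $\sum_u\eta_u\le C\|J\|_2^2/n$.
\end{lemma}

If $|m|=|\cI|$ and $m\ge n/2$, then $\sum_{[\sigma]=m}\fm_\sigma=1$ by \eqref{eq:density}. Take $F(t)=\langle\phi,t\rangle$ and sum over $\sigma$. For all neutral $\nu$ and $\phi$ we obtain
\begin{equation}\label{eq:linear}
\Big|\sum_u\nu_u\,\E\langle\phi,t^{m+\delta_u}\rangle\Big|\le\frac Cn\hm{\nu}\hm{\phi}.
\end{equation}

\section{Proof of Proposition \ref{prop:first}}\label{sec:first}
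We first bound the expected cost of a charge distribution by its Coulomb energy.

\begin{lemma}\label{lem:cost}
For every neutral integer vector $b\ge-n/2$,
\[
\E M(\bn)-\E M(\bn+b)\le\frac Cn\hm{b}^2.
\]
\end{lemma}
\begin{proof}
Write $b=b^+-b^-$ and $k=|b^+|$. We may assume $k\ge1$. List the sites of $b^+$ with multiplicity in uniformly random order as $U_1,\dots,U_k$. Independently, list those of $b^-$ as $V_1,\dots,V_k$, and choose $o$ uniformly. Put
\[
c_j=\bn+\delta_o+\sum_{i\le j}(\delta_{U_i}-\delta_{V_i}),\qquad\psi_j=\E\langle b,t^{c_j}\rangle.
\]
By translation invariance, $\psi_0=0$. Since $t^{c_k}$ is a potential for $\bn+b$, inequality \eqref{eq:duality} gives $\E M(\bn)-\E M(\bn+b)\le\psi_k$.

Condition on $o$, on $U_1,\dots,U_j$, and on the unordered list $V_1,\dots,V_{j+1}$. This determines $m=c_j-\delta_{V_{j+1}}\ge n/2$. We have $c_j=m+\delta_{V_{j+1}}$ and $c_{j+1}=m+\delta_{U_{j+1}}$. The conditional law of $V_{j+1}$ is the empirical distribution $\alpha$ of $V_1,\dots,V_{j+1}$. The conditional law of $U_{j+1}$ is the empirical distribution $\gamma$ of $U_{j+1},\dots,U_k$. By \eqref{eq:linear} and \eqref{eq:sample},
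\[
|\psi_{j+1}-\psi_j|\le\frac Cn\hm{b}\,\E\hm{\gamma-\alpha}\le\frac Cn\hm{b}\Big(\frac{\hm{b}}k+\frac1{\sqrt{j+1}}+\frac1{\sqrt{k-j}}\Big).
\]
Sum over $0\le j<k$ and use $k\le\|b\|_2^2\le4d\hm{b}^2$.
\end{proof}

Put $\ell'=2^{a'}\le(2\ell)^{9/8}$ and $H=|\Lambda|\ell^{-d}$. Choose
\[
k=\big\lceil n^{3/4}|\Lambda|/(\ell'\ell^{d/4})\big\rceil.
\]
The number being rounded is at least one, and $k\le\lfloor n/2\rfloor|\Lambda|$.

Let $\Omega$ be a union of $a$-boxes, and let $f=\mathbf 1_\Omega-\mathbf 1_\Omega^{[a']}$. Then $|f|\le1$, and $\hm{f}\le C\ell'|\Lambda|^{1/2}$ by \eqref{eq:poincare}. Define a random charge $b=\sum_{j\le k}(\delta_{U_j}-\delta_{V_j})$ as follows. The $U_j$ are independent with law $(1+f)/|\Lambda|$. The $V_j$ are drawn without replacement from $\lfloor n/2\rfloor$ copies of $\Lambda$, independently of the $U_j$. Then $b\ge-n/2$, the mean of $b$ is $kf/|\Lambda|$, and by \eqref{eq:sample},
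\[
\E_b\hm{b}^2\le C\big(k+k^2\ell'^2/|\Lambda|\big).
\]

Let $\Delta_\Omega=M(\bn)-\E_bM(\bn+b)$. Lemma \ref{lem:cost} bounds its mean. By Lemma \ref{lem:conc} below and the inequalities of Jensen and Cauchy--Schwarz,
\[
\E\exp\big(\lambda(\Delta_\Omega-\E\Delta_\Omega)\big)\le\exp(8\lambda^2N),\qquad|\lambda|\le\tfrac14.
\]
Take $\lambda=(n\ell^d)^{-1/2}$, so that $\lambda^2N=H$. There are at most $2^{2^dH}$ sets $\Omega$. So with probability at least $1-e^{-sH}$, all of them satisfy
\begin{equation}\label{eq:union}
\Delta_\Omega\le\frac Cn\Big(k+\frac{k^2\ell'^2}{|\Lambda|}\Big)+(C+s)|\Lambda|\sqrt n\,\ell^{-d/2}.
\end{equation}
On the other hand, \eqref{eq:duality} gives $\Delta_\Omega\ge k\langle f,\bt\rangle/|\Lambda|$. For $\Omega=\{\bt^{[a]}>\bt^{[a']}\}$ the right side equals $\frac k2\av{\bt^{[a]}-\bt^{[a']}}$. Dividing \eqref{eq:union} by $k$, we get
\[
\av{\bt^{[a]}-\bt^{[a']}}\le\frac Cn+C(1+s)n^{-1/4}\ell'\ell^{-d/4}.
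\]
For $d\ge5$ we have $\ell'\ell^{-d/4}\le C\ell^{-1/8}$. \qed

\section{Proof of Proposition \ref{prop:second}}\label{sec:second}
The term $C/n$ above is the self-energy of the unit charges. To avoid it, we couple the lattice weakly to a reservoir. Charges of one sign can then be inserted alone, and duality loses very little. Afterwards we remove the reservoir with Lemma \ref{lem:response}.

\subsection{The reservoir}
For each $u$, let $\Gamma_{u,1}<\Gamma_{u,2}<\dots$ be the points of a Poisson process of rate one on $(0,\infty)$. These processes are independent of each other and of $\omega$. For integer $m\ge0$ with $|m|\ge N$, define
\[
\hat M(m)=\max_{[\sigma]\le m}\Big(\sum_i\omega_{i\sigma(i)}-\sum_u\sum_{y\le\xi_u}\log\Gamma_{u,y}\Big),\qquad\xi=m-[\sigma].
\]
Thus $\xi_u$ units of capacity at $u$ are filled from the reservoir. From now on $\xi$ denotes the optimal choice. For all $t\in\R^\Lambda$,
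\begin{equation}\label{eq:duality2}
\hat M(m)\le\hat\Phi(t)-\langle m,t\rangle,\qquad\hat\Phi(t)=\Phi(t)+\sum_{u,y}(t_u-\log\Gamma_{u,y})_+.
\end{equation}
For $m\ge1$ with $|m|>N$, put $\tau^m_u=\hat M(m-\delta_u)-\hat M(m)$.

A \emph{global row} is the vector $s\equiv1$. Let $\cI_k$ consist of the local rows and $k$ global rows. For $\sigma:\cI_k\to\Lambda$, let $\alpha^\sigma$ be the empirical distribution of the sites to which the global rows are assigned.

\begin{lemma}\label{lem:reservoir}
Let $m\ge1$ and $k=|m|-N\ge1$.
\begin{enumerate}
\item[(i)] Almost surely, $t=\tau^m$ gives equality in \eqref{eq:duality2}, and $\tau^m\le\tau^{m'}$ for $m\le m'$.
\item[(ii)] The sum $\sum_ue^{\tau^m_u}$ has the law $\mathrm{Gamma}(k)$. For $G\ge0$ depending on $t$ modulo constants,
\[
\E G(\xi/k,\tau^m)=\sum_{\sigma:\cI_k\to\Lambda,\ [\sigma]=m}\ \sum_u\alpha_u^\sigma\int\varpi_u^\sigma\,G(\alpha^\sigma,t)\,\dd t.
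\]
In particular, modulo constants, $\tau^m$ has the law of $t^m$ for the family $\cI_{k-1}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We follow the proof of Theorem \ref{thm:identity}. A certificate now has $t\in\R^\Lambda$. It sends each local row to a maximizer, and $\xi_u=|\{y:\log\Gamma_{u,y}\le t_u\}|$. Each site $u$ either has a tied row $i_u$ and a parent $u^+\in\Lambda$ as before, or it satisfies $\xi_u\ge1$ and $\log\Gamma_{u,\xi_u}=t_u$. In the second case its parent is the reservoir. The parents form a tree directed towards the reservoir.

A certificate gives equality in \eqref{eq:duality2}. Moving the tied rows along the path from $u$ and dropping one unit of $\xi$ at its end shows that $t_u=\tau^m_u$. As before, there is at most one certificate. The event $\log\Gamma_{u,\xi_u}=t_u$ has density $\xi_u$ times the Poisson probability of $\xi_u$. So for a given assignment of the local rows, with generator $\cL_0$, the expected number of certificates has the density
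\begin{equation}\label{eq:resdensity}
\prod_ip_{i\sigma(i)}\prod_u\frac{\exp(\xi_ut_u-e^{t_u})}{\xi_u!}\,\det T,\qquad T=\cL_0+\diag(\xi).
\end{equation}

Put $h=\log\sum_ue^{t_u}$ and $\mu_u=e^{t_u-h}$. There are $k!/\prod_u\xi_u!$ ways to assign $k$ global rows with counts $\xi$. For each of them the generator is $\cL=T-\xi\mu^{\mathsf T}=T(I-\mathbf 1\mu^{\mathsf T})$, because $T\mathbf 1=\xi$. Hence $\adj\cL=\mathbf 1\mu^{\mathsf T}\adj T$ and
\[
\sum_u\xi_u\det\cL^{(u)}=\mu^{\mathsf T}(\adj T)T\mathbf 1=\det T.
\]
Therefore \eqref{eq:resdensity} equals $\exp(kh-e^h)/(k-1)!$ times the sum of $\sum_u\alpha^\sigma_u\varpi_u^\sigma$ over these assignments. By \eqref{eq:delete} and the symmetry between the global rows, $\sum_{[\sigma]=m}\sum_u\alpha_u^\sigma\varpi_u^\sigma$ is the density of $t^m$ for $\cI_{k-1}$. So the total mass is one, a certificate exists, and (ii) follows.

It remains to prove monotonicity. By \eqref{eq:duality2} for $m-\delta_u$, every minimizer of $\hat\Phi(t)-\langle m,t\rangle$ is at least $\tau^m$. Also $\hat\Phi(t\wedge t')+\hat\Phi(t\vee t')\le\hat\Phi(t)+\hat\Phi(t')$. For $m\le m'$ this implies that $\tau^m\wedge\tau^{m'}$ is a minimizer for $m$. Hence $\tau^m\le\tau^{m'}$.
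\end{proof}

Let $1\le k\le|\Lambda|/2$ and $0\le j\le k/2$. Let $Y,J$ be independent uniformly random subsets of $\Lambda$ of sizes $k$ and $j$. We write $\E_{k,j}$ for the expectation of functions of $(\xi,\tau^m)$ with
\[
m=\bn+\mathbf 1_Y-\mathbf 1_J.
\]
Lemma \ref{lem:equi} below states that $\alpha=\xi/(k-j)$ satisfies
\begin{equation}\label{eq:equi}
\E_{k,j}\hm{\alpha-\un}^2\le Cn^2\varrho_k/k,\qquad\varrho_k=(|\Lambda|/k)^{2/d}.
\end{equation}
By Lemma \ref{lem:reservoir}, $\alpha$ has the law of $\alpha^\sigma$ under the weights $\fm_\sigma$. The same lemma and \eqref{eq:density} show that $\sum_{[\sigma]=m}\varpi_u^\sigma$ is the density of $\tau^{m+\delta_u}$ modulo constants, where $\sigma$ runs over maps $\cI_{k-j}\to\Lambda$. So for Lipschitz $F$ on $\R^\Lambda/\R$,
\begin{align}
\E_{k+1,0}F-\E_{k,0}F&=\E_Y\sum_{[\sigma]=m}\sum_u(\un_{\Lambda\setminus Y}-\alpha^\sigma)_u\int\varpi_u^\sigma F\,\dd t,\label{eq:stepk}\\
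\E_{k,j-1}F-\E_{k,j}F&=\E_{Y,J}\sum_{[\sigma]=m}\sum_u(\un_J-\alpha^\sigma)_u\int\varpi_u^\sigma F\,\dd t.\label{eq:stepj}
\end{align}
In each line, the sizes of $Y$ and $J$ on the right are those of the subtracted term.

\subsection{Removing the reservoir}
Put $\ell=2^a$ and $\Psi(t)=\av{t^{[a]}-t^{[a+1]}}$. For $\ell\le C$ the proposition follows from Proposition \ref{prop:first}, so we assume that $\ell$ is large. The function $\Psi$ is a seminorm. By \eqref{eq:poincare},
\begin{equation}\label{eq:Psi}
|D\Psi[V]|\le\Psi(V)\le\frac{C\ell}{|\Lambda|}\sum_e|\nabla_eV|.
\end{equation}
Apply Lemma \ref{lem:response} to \eqref{eq:stepk}. We have $\hm{\un_{\Lambda\setminus Y}-\un}\le\hm{\un_Y-\un}$, so \eqref{eq:sample} and \eqref{eq:equi} give
\[
|\E_{k+1,0}\Psi-\E_{k,0}\Psi|\le C\ell|\Lambda|^{-1/2}(\varrho_k/k)^{1/2}.
\]
Also $\E_{1,0}\Psi=\E\Psi(\bt)$. Summing over $k$, we find that
\begin{equation}\label{eq:remove}
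|\E\Psi(\bt)-\E_{k,0}\Psi|\le C\ell\kappa^{1/2-1/d},\qquad\kappa=k/|\Lambda|.
\end{equation}

\subsection{Flatness in the presence of the reservoir}
Fix $k$ and $1\le j\le k/2$, and put $\theta=j/k$. Let $m_Y=\bn+\mathbf 1_Y$ and
\[
\tau=\tau^{m_Y},\qquad\tilde\tau=\E\big[\tau^{m_Y-\mathbf 1_J}\,\big|\,Y\big].
\]
We show that $\tilde\tau$ is flat, that $\tau$ and $\tilde\tau$ have nearly the same mean, and that box averages of $\tau$ are rarely below those of $\tilde\tau$.

\emph{Step 1.} Replace one element of $Y$ by another site. By Lemma \ref{lem:reservoir} and \eqref{eq:linear} for the family $\cI_{k-j-1}$, this changes $\nabla\tilde\tau$ by at most $C/n$ in $\ell^2$ norm. Reveal the elements of $Y$ one at a time. The increments of the resulting martingale obey the same bound, and $\E\nabla\tilde\tau=0$ by translation invariance. So $\E\|\nabla\tilde\tau\|_2^2\le Ck$. By \eqref{eq:Psi},
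\begin{equation}\label{eq:s1}
\E\Psi(\tilde\tau)\le C\ell\kappa^{1/2}.
\end{equation}

\emph{Step 2.} Let $F(t)=\bar t-h$, where $h=\log\sum_ue^{t_u}$ and $\mu=e^{t-h}$ as above. Then
\[
DF[V]=\langle\un-\alpha^\sigma,V\rangle+\langle\alpha^\sigma-\mu,V\rangle.
\]
A global row has $p_{iv}=\mu_v$. If there are $k'\ge k/2$ global rows, Cauchy--Schwarz gives
\[
|\langle\alpha^\sigma-\mu,V\rangle|^2\le\Big(\sum_u\frac{\alpha_u^\sigma}{k'\varpi^\sigma_u}\Big)\sum_{u,v}\varpi^\sigma_uk'\alpha_u^\sigma\mu_v(V_u-V_v)^2\le2\cE(V)\sum_u\frac{\alpha_u^\sigma}{k'\varpi^\sigma_u}.
\]
So \eqref{eq:eta} holds with $\sum_u\eta_u\le C\hm{\alpha^\sigma-\un}^2+C/k$. Apply Lemma \ref{lem:response} to \eqref{eq:stepj}, and use \eqref{eq:sample} and \eqref{eq:equi}. For $1\le i\le j$ this yields
\[
|\E_{k,i-1}F-\E_{k,i}F|\le Cn^2\big(i^{-1/2}+(\varrho_k/k)^{1/2}\big)(\varrho_k/k)^{1/2}.
\]
Under $\E_{k,i}$ the variable $e^h$ has the law $\mathrm{Gamma}(k-i)$, so $\E_{k,0}h-\E_{k,j}h\le2\theta$. Summing over $i$, we get
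\begin{equation}\label{eq:s2}
\E\,\overline{\tau-\tilde\tau}\le Cn^2\big(\sqrt{\theta\varrho_k}+\theta\varrho_k\big).
\end{equation}

\emph{Step 3.} For a union $\Omega$ of $a$-boxes, put
\[
\hat\Delta_\Omega=\E_J\hat M(m_Y-\mathbf 1_{J\cap\Omega})-\hat M(m_Y).
\]
By \eqref{eq:duality2} at $t=\tau$, we have $\hat\Delta_\Omega\le\theta\kappa\sum_{u\in\Omega}\tau_u$. For a lower bound, remove the points of $J\cap\Omega$ one at a time and use monotonicity:
\[
\hat M(m_Y-\mathbf 1_{J\cap\Omega})-\hat M(m_Y)\ge\sum_{u\in J\cap\Omega}\tau_u^{m_Y-\mathbf 1_{J\setminus\{u\}}}.
\]
Given $u\in J$, the set $J\setminus\{u\}$ is a uniform subset of $\Lambda\setminus\{u\}$ of size $j-1$. It can be coupled to lie inside a uniform subset of $\Lambda$ of size $j$. By monotonicity again,
\[
\E[\hat\Delta_\Omega\,|\,Y]\ge\theta\kappa\sum_{u\in\Omega}\tilde\tau_u.
\]
There are at most $\exp(C|\Lambda|\ell^{-d})$ sets $\Omega$. Lemma \ref{lem:conc} with $|\lambda|=\ell^{-d/2}/(Cn)$ therefore gives
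\[
\E\max_\Omega\big(\E[\hat\Delta_\Omega\,|\,Y]-\hat\Delta_\Omega\big)\le Cn|\Lambda|\ell^{-d/2}.
\]
The choice $\Omega=\{\tilde\tau^{[a]}>\tau^{[a]}\}$ shows that
\begin{equation}\label{eq:s3}
\E\av{(\tilde\tau^{[a]}-\tau^{[a]})_+}\le\frac{Cn\ell^{-d/2}}{\theta\kappa}.
\end{equation}

\subsection{Conclusion}
We have $\Psi(\tau)\le\Psi(\tilde\tau)+2\av{\tau^{[a]}-\tilde\tau^{[a]}}$, and $|y|=y+2(-y)_+$ for real $y$. So \eqref{eq:remove}--\eqref{eq:s3} give
\[
\E\Psi(\bt)\le Cn^2\Big(\ell\kappa^{1/2-1/d}+\sqrt{\theta\kappa^{-2/d}}+\theta\kappa^{-2/d}+\frac{\ell^{-d/2}}{\theta\kappa}\Big).
\]
Choose $k=\lceil|\Lambda|\ell^{-3}\rceil$ and $j=\lceil|\Lambda|\ell^{-31/8}\rceil$. Since $|\Lambda|\ge\ell^8$, we have $\kappa\asymp\ell^{-3}$ and $\theta\asymp\ell^{-7/8}$. For $d\ge8$ the four terms are at most constant multiples of $\ell^{-1/8}$, $\ell^{-1/16}$, $\ell^{-1/8}$ and $\ell^{-1/8}$. \qed

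\section{Concentration}\label{sec:conc}
Here we prove the two estimates which were used above. Both rely only on the independence of the weights and on translation invariance.

\begin{lemma}\label{lem:conc}
For every $m$ with $|m|=N$ and every $|\lambda|\le\frac12$,
\[
\E\exp\big(\lambda(M(m)-\E M(m))\big)\le\exp(2\lambda^2N).
\]
For every $m\le n+1$ with $|m|\ge N$ and every $|\lambda|\le1/(Cn)$,
\[
\E\exp\big(\lambda(\hat M(m)-\E\hat M(m))\big)\le\exp(Cn^2\lambda^2|\Lambda|).
\]
\end{lemma}
\begin{proof}
As a function of row $i$, each of $M(m)$ and $\hat M(m)$ has the form $\max_u(g_{iu}+y_u)$, where $y_u\in[-\infty,\infty)$ depends only on the other variables. Such a maximum is a standard Gumbel variable $g$ plus a constant. Reveal the rows one at a time. By Jensen's inequality, the conditional moment generating function of each martingale increment is at most $\E e^{\lambda(g-\E g)}\le e^{2\lambda^2}$. This proves the first bound.

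Replacing the process $\Gamma_u$ by an independent copy $\Gamma'_u$ changes $\hat M(m)$ by at most
\[
X=\sum_{y\le n+1}|\log(\Gamma_{u,y}/\Gamma'_{u,y})|.
\]
By Jensen's inequality, $\E\exp(X/(4n+4))\le C$. So each of the $|\Lambda|$ further martingale increments contributes a factor at most $\exp(Cn^2\lambda^2)$.
\end{proof}

\begin{lemma}\label{lem:equi}
The bound \eqref{eq:equi} holds for $1\le k\le|\Lambda|/2$ and $0\le j\le k/2$.
\end{lemma}
\begin{proof}
The definition of $\hat M$ is a transportation problem from the rows and the reservoir to the sites. Almost surely its optimizer is unique. Suppose we delete one row or change one capacity by one. The difference of the two optimal flows is a sum of cycles and one simple path ending at the reservoir. There is no cycle, since it could be used to improve one of the two optimizers. So $\xi$ changes by one at a single site.

Consequently, resampling a row or replacing an element of $Y$ or $J$ changes $\xi$ by at most $2$ in $\ell^1$ norm. The same argument shows that lowering an imposed upper bound on $\xi_u$ by one changes $\xi$ by at most $2$. The problem with the constraint $\xi_u=0$ does not involve $\Gamma_u$. Hence resampling $\Gamma_u$ changes $\xi$ by at most $4(n+1)$.

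Let $\hat\xi(q)=\sum_u\xi_ue^{iq\cdot u}$ for $q\in\frac{2\pi}L\Z^d\cap(-\pi,\pi]^d$. For $q\ne0$ its mean vanishes by translation invariance. The bounded differences above give $\E|\hat\xi(q)|^2\le Cn^2|\Lambda|$. Also $\|\xi\|_2^2\le(n+1)k$. So for any $q_0>0$,
\[
\E\hm{\xi-(k-j)\un}^2\le\frac C{|\Lambda|}\sum_{q\ne0}\frac{\E|\hat\xi(q)|^2}{|q|^2}\le Cn^2|\Lambda|q_0^{d-2}+Cnkq_0^{-2}.
\]
Here we used the variance bound for $|q|\le q_0$ and Parseval's identity for $|q|>q_0$. Take $q_0=(k/|\Lambda|)^{1/d}$ and divide by $(k-j)^2$.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:proofs}
Transposition exchanges left and right eigenvectors and preserves the assumptions. So it suffices to prove the amplitude bounds for right eigenvectors.

Almost surely $B$ is invertible. Given $B$, the matrix $B^{-1}A$ has a density, so the eigenvalues are simple. For fixed $z$, the matrix $Z=A-zB$ is a Gaussian band matrix with profile $S+|z|^2S'$. The Kac--Rice formula for $z\mapsto\det(A-zB)$ states that for $G\ge0$,
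\begin{equation}\label{eq:KR}
\E\sum_\lambda G(\lambda,A,B)=\int_\C\E\big[\delta(\det Z)\,|\tr(B\adj Z)|^2\,G(z,A,B)\big]\dd^2z.
\end{equation}
Here $\delta(\det Z)$ is the surface measure on singular matrices given by the coarea formula; see \cite{AW,Fyo}.

Given all rows of $Z$ except the $i$-th, $\det Z$ is a centered complex Gaussian with variance
\[
W_i=\sum_{y\le N}\Var(Z_{iy})\,|(\adj Z)_{yi}|^2.
\]
Its density at zero is $1/(\pi W_i)$. On $\{\det Z=0,\ W_i>0\}$, the null vector $r$ of $Z$ spans the kernel of the other rows. Write $t(r)=(\log\|r_u\|^2)_u$. By Corollary \ref{cor:flat}, every $F\ge0$ on $\R^\Lambda/\R$ satisfies
\begin{equation}\label{eq:row}
\E\Big[\delta(\det Z)\sum_iW_i\,F(t(r))\Big]=\frac N\pi\,\E F(\bt),
\end{equation}
where $\bt$ is defined with the profile of $Z$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $S'=S$. The matrix $Z'=\bar zA+B$ is an independent copy of $Z$, and $B=(Z'-\bar zZ)/(1+|z|^2)$. If $\det Z=0$, then $Z\adj Z=0$. So the average of $|\tr(B\adj Z)|^2$ over $Z'$ is $(1+|z|^2)^{-2}\sum_iW_i$. Multiplying the profile by a constant does not change the law of $\bt$ modulo constants. By \eqref{eq:KR} and \eqref{eq:row},
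\[
\frac1N\,\E\sum_\lambda F(t(r_\lambda))=\int_\C\frac{\dd^2z}{\pi(1+|z|^2)^2}\,\E F(\bt)=\E F(\bt).
\]
Thus, with the normalization \eqref{eq:norm}, the vector $(\log(\|r_x\|^2/n))_x$ has the law of $\bt-\bar\bt$. This law is translation invariant, so (i) follows from \eqref{eq:flatmean}.

For (iii), replace $\phi(x/L)$ by its averages over $a$-boxes. By \eqref{eq:flatmean}, the expectation is at most $C2^a/L+Cn^22^{-a/16}$. Choose $2^a\asymp L^{16/17}$.

For (ii), let $U,V$ be independent block diagonal matrices with independent Haar unitary blocks. The pencil $(UAV,UBV)$ has the same law and the same eigenvalues as $(A,B)$. Its eigenvectors are $V^\ast r$ and $Ul$. Hence, given all the norms $\|r_x\|$ and $\|l_x\|$, the directions of the $r_x$ and $l_x$ are independent and uniform. So we may write
\[
r_x=\frac{\|r_x\|}{\sqrt n}\cdot\frac{\sqrt n}{\|\zeta_x\|}\,\zeta_x,
\]
where the $\zeta_x\in\C^n$ are independent standard Gaussian vectors, independent of the norms. The same holds for $l_x$ with another independent family. By (i) and the concentration of $\|\zeta_x\|$, each entry satisfies $\E\min(2,|r_i-\zeta_i|)\le Cn^{-1/4}$. Summing over the $2m$ entries proves (ii).
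\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $|z|\le K$ we have $S\le S+|z|^2S'\le(1+K^3)S$. So the profile of $Z$ is $K(1+K^3)$-regular. By Cauchy--Schwarz,
\[
|\tr(B\adj Z)|^2\le X\sum_iW_i,\qquad X=\sum_{i,y\le N}\frac{|B_{iy}|^2}{\Var(A_{iy})}.
\]
Since $\E X\le KN^2$, we have $\pp(X>N^{D+3})\le KN^{-D-1}$.

Use \eqref{eq:flatwhp} with $2D+5$ in place of $D$, and let $F$ be the indicator that this bound fails. By \eqref{eq:KR} and \eqref{eq:row},
\[
\E\Big[\mathbf 1(X\le N^{D+3})\sum_{|\lambda|\le K}F(t(r_\lambda))\Big]\le K^2N^{D+4}N^{-2D-5}=K^2N^{-D-1}.
\]
A union bound over left and right eigenvectors completes the proof.
\end{proof}

\section{Response estimates}\label{sec:response}
In this section we prove Lemma \ref{lem:response}. We fix $\sigma$, write $m=[\sigma]\ge n/2$, and drop $\sigma$ from the notation.

All $w_{uv}$ are positive, and $\sum_vw_{uv}=m_u$. Since $\cL\mathbf 1=0$, the principal minors of $\cL$ form a left null vector. So $\varpi$ is a stationary measure of the Markov chain with rates $w$:
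\begin{equation}\label{eq:stationary}
\sum_u\varpi_uw_{uv}=m_v\varpi_v,\qquad\text{and hence}\qquad\cE(V)=\sum_u\varpi_uV_u(\cL V)_u.
\end{equation}
For an edge $e=\{v,v'\}$, let $\varpi_e^-$ and $\varpi_e^+$ be the smaller and the larger of $\varpi_v$ and $\varpi_{v'}$.

\begin{lemma}\label{lem:elliptic}
For all $t$ and $V$,
\begin{equation}\label{eq:elliptic}
\cE(V)\ge\frac n{16dK}\sum_e\varpi_e^-(\nabla_eV)^2.
\end{equation}
Moreover, with a constant $C'$ which depends on the rows and on $\Lambda$ but not on $t$,
\begin{equation}\label{eq:apriori}
\frac{\varpi_u}{\varpi_v}\le C'e^{t_u-t_v},\qquad\prod_ip_{i\sigma(i)}\le C'\prod_x\exp\big(m_x(t_x-\max t)\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $\varpi_uw_{uv}=e^{t_v}G_v(u)$, where
\[
G_v(u)=\varpi_u\sum_{i\in\sigma^{-1}(u)}\frac{s_{iv}}{\sum_xs_{ix}e^{t_x}}.
\]
Put $|G_v|=\sum_uG_v(u)$ and $\gamma_v=G_v/|G_v|$. By \eqref{eq:stationary}, $e^{t_v}|G_v|=m_v\varpi_v$. So
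\[
\cE(V)=\frac12\sum_vm_v\varpi_v\sum_u\gamma_v(u)(V_u-V_v)^2.
\]
For neighbors $v,v'$ we have $G_v\le KG_{v'}$ and $G_{v'}\le KG_v$. Therefore
\[
\sum_u\min(\gamma_v(u),\gamma_{v'}(u))\ge\frac{\sum_u\max(G_v(u),G_{v'}(u))}{K\max(|G_v|,|G_{v'}|)}\ge\frac1K.
\]
Since $(V_u-V_v)^2+(V_u-V_{v'})^2\ge\frac12(V_v-V_{v'})^2$, the inner sums at $v$ and $v'$ add up to at least $(V_v-V_{v'})^2/(2K)$. Each site belongs to $2d$ edges, and \eqref{eq:elliptic} follows.

The first bound in \eqref{eq:apriori} follows from $e^{t_v}|G_v|=m_v\varpi_v$, because all $|G_v|$ are comparable. The second follows from $p_{ix}\le C'e^{t_x-\max t}$.
\end{proof}

By \eqref{eq:elliptic} and Cauchy--Schwarz,
\begin{equation}\label{eq:thomson}
\Big(\sum_eJ_e|\nabla_eV|\Big)^2\le\frac Cn\,\cE(V)\sum_e\frac{J_e^2}{\varpi_e^-}.
\end{equation}
This proves the last claim of Lemma \ref{lem:response}.

\begin{lemma}[Ward identity]\label{lem:ward}
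For $u\ne v$, let $U^{uv}(t)\in\R^\Lambda/\R$ solve $\cL U^{uv}=\varpi_v\delta_u-\varpi_u\delta_v$. If $F$ is Lipschitz, or if $F=(\varpi_u/\varpi_v)^2$, then
\begin{equation}\label{eq:ward}
\int(\varpi_u-\varpi_v)F\,\dd t=\int DF[U^{uv}]\,\dd t.
\end{equation}
\end{lemma}
\begin{proof}
Use the coordinates $t_v=0$. Put $y_x=\sum_{i\in\sigma^{-1}(x)}\log p_{ix}$, so that $Dy_x[V]=(\cL V)_x$. Then $\cL^{(v)}$ is the Jacobian matrix of $t\mapsto(y_x)_{x\ne v}$. We claim that
\[
U^{uv}=\exp\Big(\sum_xy_x\Big)\adj(\cL^{(v)})\,\delta_u.
\]
Indeed, this vector solves the equations at all $x\ne v$, and the equation at $v$ follows from stationarity.

The columns of the adjugate of a Jacobian matrix are divergence free, by Piola's identity. Hence
\[
\operatorname{div}U^{uv}=\sum_xDy_x[U^{uv}]=\sum_x(\cL U^{uv})_x=\varpi_v-\varpi_u.
\]
The entries of $\cL$ are bounded and $m_x\ge3$. So by \eqref{eq:apriori}, both $FU^{uv}$ and $(\varpi_u-\varpi_v)F$ decay exponentially. The function $DF[U^{uv}]$ is integrable if $F$ is Lipschitz. For $F=(\varpi_u/\varpi_v)^2$ it is nonnegative, by the pointwise identity \eqref{eq:curv} below. In both cases the divergence theorem gives \eqref{eq:ward}.
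\end{proof}

The choice $F=1$ shows that $\fm=\int\varpi_u\,\dd t$ does not depend on $u$.

\begin{lemma}\label{lem:moments}
For all $u,v$ we have $\int\varpi_u^3\varpi_v^{-2}\dd t\le4\fm$ and $\int\varpi_u^2\varpi_v^{-1}\dd t\le2\fm$.
\end{lemma}
\begin{proof}
Let $\mathfrak M=\max_{u,v}\int\varpi_u^3\varpi_v^{-2}\dd t$. It is finite by \eqref{eq:apriori}. Fix $u\ne v$, and put $\chi=\varpi_u/\varpi_v$ and $V=U^{uv}/(\varpi_u\varpi_v)$. Then $\cL V=\delta_u/\varpi_u-\delta_v/\varpi_v$, so \eqref{eq:stationary} gives $\cE(V)=V_u-V_v$. Let $I$ be a flow with divergence $\delta_u-\delta_v$ and $\|I\|_2\le C$. By \eqref{eq:thomson},
\begin{equation}\label{eq:res}
\cE(V)\le\frac Cn\sum_e\frac{I_e^2}{\varpi_e^-}.
\end{equation}

For every constant vector $V'$, stationarity says that $\sum_x\varpi_xDy_x[V']=0$ for all $t$. Differentiate this in the direction $V'$ and then put $V'=V(t)$. The second derivative of $\log p_{ix}$ in the direction $V$ is $-\Var_{p_i}(V)$. We obtain
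\begin{equation}\label{eq:curv}
0\le D\log\chi[V]=\sum_x\varpi_x\sum_{i\in\sigma^{-1}(x)}\Var_{p_i}(V)\le2\cE(V).
\end{equation}

Now use \eqref{eq:ward} with $F=\chi^2$, followed by \eqref{eq:curv}, \eqref{eq:res} and Cauchy--Schwarz:
\[
\int\frac{\varpi_u^3}{\varpi_v^2}\,\dd t-\int\frac{\varpi_u^2}{\varpi_v}\,\dd t\le4\int\frac{\varpi_u^3}{\varpi_v}\,\cE(V)\,\dd t\le\frac Cn\sum_eI_e^2\sum_{x\in e}\int\frac{\varpi_u^3}{\varpi_v\varpi_x}\,\dd t\le\frac Cn\mathfrak M.
\]
Also $\int\varpi_u^2\varpi_v^{-1}\dd t\le\sqrt{\fm\mathfrak M}$. For $n\ge C$ we conclude that $\mathfrak M\le\sqrt{\fm\mathfrak M}+\mathfrak M/2$. So $\mathfrak M\le4\fm$, and both bounds follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:response}]
It remains to prove \eqref{eq:response}. Orient the edges $e=(u,v)$. Choose a flow $I$ with $\sum_eI_e(\delta_u-\delta_v)=\nu$ and $\|I\|_2=\hm{\nu}$, and put $U=\sum_eI_eU^{uv}$. By \eqref{eq:ward}, the left side of \eqref{eq:response} is $|\int DF[U]\,\dd t|$. By \eqref{eq:stationary},
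\[
\cE(U)=\sum_{e=(u,v)}I_e\varpi_u\varpi_v(U_u-U_v).
\]
Apply \eqref{eq:thomson} with $J_e=|I_e|\varpi_u\varpi_v$. This gives
\[
\cE(U)\le\frac Cn\sum_eI_e^2(\varpi_e^+)^3.
\]
Fix any site $o$. By \eqref{eq:eta}, Cauchy--Schwarz and Lemma \ref{lem:moments},
\[
\Big|\int DF[U]\,\dd t\Big|^2\le\Big(\int\frac{\cE(U)}{\varpi_o^2}\,\dd t\Big)\Big(\sum_u\eta_u\int\frac{\varpi_o^2}{\varpi_u}\,\dd t\Big)\le\frac Cn\|I\|_2^2\Big(\sum_u\eta_u\Big)\fm^2.\qedhere
\]
\end{proof}

\end{document}
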